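\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\na}{\nabla}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{On ball-homogeneous Einstein metrics in dimension four}
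\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Riemannian manifold is ball-homogeneous if the volume of a small geodesic ball
does not depend on its centre. Four-dimensional ball-homogeneous Einstein
manifolds were known to be locally symmetric under additional algebraic
assumptions on the Weyl curvature. Our main result removes these assumptions for
all compact manifolds, and for all manifolds of nonnegative scalar curvature,
complete or not. Only three coefficients of the volume expansion are needed, and
we show that they are constant exactly when $|R|$, $|\na R|$ and $|\na^2R|$ are.
For nonnegative scalar curvature the rigidity then follows from a pointwise
inequality. For compact manifolds it follows from Morse theory of the function
$\det W^+$ and a computation of characteristic numbers.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold without boundary. If $M$ is
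locally homogeneous, then all small geodesic balls of a given radius have the same
volume. Kowalski and Vanhecke \cite{KV} singled out this property and asked
whether it characterizes local homogeneity, see also \cite{CV}.

\begin{definition}
The manifold $M$ is \emph{ball-homogeneous} if each point has a neighbourhood on
which $x\mapsto\vol B(x,r)$ is constant for all sufficiently small $r$.
\end{definition}

For Einstein manifolds of dimension four the question takes a sharper form,
because a locally homogeneous one is locally symmetric by a theorem of Jensen
\cite{J}. \emph{Is every ball-homogeneous Einstein four-manifold locally
symmetric?} This line of work began with Sekigawa and Vanhecke \cite{SV}, who
studied volume-preserving geodesic symmetries. The closest earlier results known
to us are those of Calvaruso, Tondeur and Vanhecke \cite{CTV}, who gave a positive
answer for metrics which are also Hermitian or $2$-stein. In both cases one half
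$W^\pm$ of the Weyl curvature has a repeated eigenvalue everywhere. A related
problem, in which the volumes are prescribed to be those of a space form, is
treated in \cite{GV,P}.

In dimension four the volume has an expansion
$$
\vol B(x,r)\sim 2\pi^2\sum_{k\ \mathrm{even}}\theta_k(x)\,\frac{r^{k+4}}{k+4},
$$
where $\theta_k(x)$ is the mean, over unit vectors at $x$, of the coefficient of
$r^k$ in the volume density of normal coordinates. On a ball-homogeneous manifold
all $\theta_k$ are constant. The coefficients up to $\theta_6$ were computed by
Gray and Vanhecke \cite{GV}. They give two relations among the four eigenvalue
invariants of $W^+$ and $W^-$. We obtain a third relation from $\theta_8$. One
invariant is then still free to vary, and the main work is to show that it does
not.

The results are as follows. We write $s$ for the scalar curvature.

\begin{theorem}\label{main}
Let $M$ be a ball-homogeneous Einstein four-manifold. If $M$ is compact, or if
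$s\ge0$, then $M$ is locally symmetric. It is enough to assume that
$\theta_4,\theta_6,\theta_8$ are constant.
\end{theorem}

No completeness is assumed when $s\geq 0$. We do not settle the question for
noncompact manifolds with $s<0$, and Section \ref{last} records what we can say
about them. After passing to an oriented cover, Theorem \ref{main} is the
combination of the next three theorems.

\begin{theorem}\label{equiv}
For an oriented Einstein four-manifold the following conditions are equivalent.
\begin{enumerate}
\item[(1)] The functions $\theta_4,\theta_6,\theta_8$ are constant.
\item[(2)] The functions $|R|$, $|\na R|$, $|\na^2R|$ are constant.
\item[(3)] The functions $|W^+|$, $|W^-|$, $\det W^++\det W^-$ are constant.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{nonneg}
If an oriented Einstein four-manifold has $s\ge0$ and $|W^+|$ is constant, then
$\na W^+=0$.
\end{theorem}

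\begin{theorem}\label{compact}
A compact oriented Einstein four-manifold which satisfies the conditions of
Theorem \ref{equiv} is locally symmetric.
\end{theorem}

Theorem \ref{nonneg} is local. For compact $M$ with $s>0$ it can also be deduced
from Wu's theorem on $\det W^+>0$, see \cite{W} and its recent extension
\cite{CD}. These results do not give Theorem \ref{compact}, because for $s<0$ the
two largest eigenvalues of $W^+$ may collide.

Several tools are borrowed. The eigenframe equations for $W^+$ go back to
Derdzi\'nski \cite{D83}, and the Bochner formula for $|\na W^+|^2$ is due to Catino
and Mastrolia \cite{CM}. Two ideas come from Chern's problem on minimal
hypersurfaces in spheres. Applying such a second Bochner formula to a tensor of
constant length is the method of Peng and Terng \cite{PT}, and our vector field
$X$ is an analogue of the differential form of de Almeida and Brito \cite{AB}.

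Section 2 collects the local identities. Theorems \ref{equiv}, \ref{nonneg} and
\ref{compact} are proved in Sections 3, 4 and 5. The last section contains
examples.

\section{The self-dual Weyl curvature}

\subsection{Notation}
From now on $M$ is a connected oriented Einstein four-manifold, and
$\Delta=\tr\na^2$. The curvature operator preserves $\La^\pm$ and acts there as
$W^\pm+s/12$. In this section $W$ means $W^+$. The statements for $W^-$ follow by
reversing the orientation. We regard $W$ as a trace-free symmetric endomorphism
and put
$$
u=\tr W^2,\quad D=\det W,\quad N=|\na W|^2,\quad H=|\na^2W|^2,\quad
F=\sum_a\tr\big(W(\na_aW)^2\big).
$$
When both halves occur, we add the subscripts $\pm$. A bar denotes the sum over the
two halves, as in $\bar u=u_++u_-$, and we put $U=u_+^2+u_-^2$.

Let $\si_1,\si_2,\si_3$ be the eigenvalues of $W$. With indices modulo $3$, put
$d_j=\si_{j+1}-\si_{j+2}$ and $\Pi=d_1d_2d_3$. Since $\sum\si_j=0$, we have
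\begin{equation}\label{alg}
\begin{gathered}
\textstyle\sum\si_j^3=3D,\qquad \sum\si_j^4=\frac12u^2,\qquad
\Pi^2=\frac12u^3-27D^2,\\
\textstyle d_j^2=2u-3\si_j^2,\qquad d_{j+1}d_{j+2}=\frac12u-3\si_j^2,\\
\textstyle\sum d_j=\sum d_j\si_j=0,\qquad
\sum d_j\si_j^2=\sum d_j\si_{j+1}\si_{j+2}=-\Pi .
\end{gathered}
\end{equation}

Take a local frame of $\La^+$ given by orthogonal complex structures with
$J_1J_2=J_3$, which diagonalizes $W$ at the point under consideration. Put
$\om_j=g(J_j\cdot,\cdot)$ and $L_j=\frac12\operatorname{ad}J_j$, so that
$L_1J_2=J_3$. At that point the curvature of the bundle $\La^+$ is
\begin{equation}\label{curv}
R^\La=-\sum_j\ka_j\,\om_j\otimes L_j,\qquad \ka_j=\si_j+\frac s{12}.
\end{equation}
Define tangent vectors $w_{jk}=w_{kj}$ by $\ip{w_{jk}}\xi=(\na_\xi W)_{jk}$. The
second Bianchi identity reads $\sum_jJ_jw_{jk}=0$. Equivalently, there are vectors
$b_1,b_2,b_3$ with
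\begin{equation}\label{bianchi}
w_{j+1,j+2}=J_jb_j,\qquad w_{jj}=b_{j+1}-b_{j+2}.
\end{equation}

\subsection{Bochner formulas}
We use the classical Weitzenb\"ock formula (see \cite{D83,Be})
\begin{equation}\label{weitz}
\Delta W=\tfrac s2W-6W^2+2u\Id .
\end{equation}
Together with (\ref{alg}) it gives
\begin{equation}\label{lapW}
|\Delta W|^2=6u^2-18sD+\tfrac14s^2u.
\end{equation}

\begin{lemma}
On any oriented Einstein four-manifold,
\begin{align}
\tfrac12\Delta u&=N+\tfrac s2u-18D,\label{B1}\\
\Delta D&=2F+\tfrac32sD-u^2,\label{B2}\\
\tfrac12\Delta N&=H+\tfrac{13}{12}sN-20F.\label{B3}
\end{align}
\end{lemma}

\begin{pf}
The first two formulas follow from (\ref{weitz}) and $3D=\tr W^3$. The third is the
formula of \cite{CM}, which we derive in our normalization. Since $R^\La$ is
divergence-free,
$$
\Delta\na_aW=\na_a\Delta W+\tfrac s4\na_aW+2\sum_b[R^\La(e_b,e_a),\na_bW].
$$
Pair this with $\na_aW$ and sum over $a$. The first term gives $\frac s2N-12F$. Put
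$n_j=\sum_k|w_{jk}|^2$, so that $N=\sum n_j$ and $F=\sum\si_jn_j$. By (\ref{curv})
the last term gives
$$
-8\sum_{j,k}\ka_j\ip{J_{j+1}w_{j+1,k}}{J_{j+2}w_{j+2,k}}
=-4\sum_j\ka_j(2n_j-N)=\tfrac s3N-8F,
$$
where the first equality uses $\sum_jJ_jw_{jk}=0$. Adding up proves (\ref{B3}).
\end{pf}

In particular,
\begin{equation}\label{sum1}
\bar N=18\bar D-\tfrac s2\bar u\qquad\text{if $\bar u$ is constant,}
\end{equation}
and if both $\bar u$ and $\bar D$ are constant, then
\begin{equation}\label{sum2}
\bar F=\tfrac12U-\tfrac34s\bar D,\qquad \bar H=20\bar F-\tfrac{13}{12}s\bar N .
\end{equation}

\subsection{Weyl curvature of constant length}
Suppose that $u$ is a positive constant. By (\ref{bianchi}),
$0=\na u=-2\sum d_jb_j$. The triples $(1,1,1)$, $(\si_j)$ and $(d_j)$ form an
orthogonal basis of $\mathbb R^3$. Hence at each point there are vectors $p,q$ with
$$
b_j=p+\si_jq,\qquad w_{jj}=d_jq .
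$$
Now $\na D=\sum\si_j^2w_{jj}$ and $F=\sum\si_j(|w_{jj}|^2-|b_j|^2)$. So (\ref{alg})
gives
\begin{equation}\label{pq}
N=6|p|^2+5u|q|^2,\qquad \na D=-\Pi q,\qquad F=-2u\ip pq-12D|q|^2 .
\end{equation}

\begin{lemma}\label{X}
Let $u$ be a positive constant. On the open set where $\Pi\neq0$ there is a smooth
vector field $X$ with
$$
\dv X=-\frac s2-\frac{|\na D|^2}{\Pi^2},\qquad \ip X{\na D}=-\frac34F .
$$
\end{lemma}

\begin{pf}
On this set we can take smooth local eigenframes with ordered eigenvalues. Write
the connection of $\La^+$ in such a frame as $\sum a^jL_j$, and identify one-forms
with vectors. Then $w_{j+1,j+2}=d_ja^j$, so $a^j=J_jA_j$ with $A_j=b_j/d_j$. The
frame is unique up to signs, and these do not change the $A_j$. We put
$X=A_1+A_2+A_3$.

By (\ref{curv}), $da^1+a^2\wedge a^3=-\ka_1\om_1$. Take the inner product with
$\om_1$. Using $\na J_1=a^3\otimes J_2-a^2\otimes J_3$, we find
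$$
\ip{da^1}{\om_1}=\dv A_1-\ip{A_1}{A_2+A_3},\qquad
\ip{a^2\wedge a^3}{\om_1}=\ip{A_2}{A_3},\qquad |\om_1|^2=2 .
$$
Adding the three cyclic versions and using (\ref{alg}) yields
$$
\dv X=-\frac s2+\frac1\Pi\sum_jd_j\ip{b_{j+1}}{b_{j+2}}=-\frac s2-|q|^2 .
$$
Finally,
$$
\ip X{\na D}=-\sum_jd_{j+1}d_{j+2}\ip{p+\si_jq}q=\tfrac32u\ip pq+9D|q|^2 .
$$
Both claims now follow from (\ref{pq}).
\end{pf}

\section{Volumes of small balls}

\subsection{Invariants of low weight}
We call a tensor \emph{natural} if it is given by an $O(4)$-equivariant polynomial
in $R,\na R,\na^2R,\dots$, and we give $\na^jR$ the weight $j+2$. Let $(m,n)$ denote
the representation $S^m\mathbb C^2\otimes S^n\mathbb C^2$ of
$\operatorname{Spin}(4)$. Tangent vectors have type $(1,1)$.

The Bianchi and Ricci identities imply the following standard fact
\cite[\S5.10--5.11]{PR}. On an Einstein four-manifold, $\na^kR$ is a universal
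polynomial in $s$ and the totally symmetric spinor parts $\Psi_j^\pm$ of
$\na^jW^\pm$, $j\le k$. Here $\Psi_j^+$ has type $(4+j,j)$ and $\Psi_j^-$ has type
$(j,4+j)$. We have $\Psi_0^\pm=W^\pm$ and $\Psi_1^\pm=\na W^\pm$. The components of
$\na^2W^+$ have type $(6,2)$ or $(m,0)$ with $m>0$, and symmetrically for $W^-$.

\begin{lemma}\label{inv}
Every natural function of weight at most $6$ is a polynomial in
$s,\bar u,\bar N,\bar D$. There is no nonzero natural vector field of weight $3$.
Those of weight $5$ are multiples of $\na\bar u$, and those of weight $7$ are
combinations of $s\na\bar u$, $\na\bar N$, $\na\bar D$.
\end{lemma}

\begin{pf}
We apply the Clebsch--Gordan rule to the monomials of weight at most $7$. A single
$\Psi_j^\pm$ contains neither $(0,0)$ nor $(1,1)$, and the same holds for
$\Psi_i^+\otimes\Psi_j^-$. The product $\Psi_i^+\otimes\Psi_j^+$ contains $(0,0)$
only for $i=j$ and $(1,1)$ only for $|i-j|=1$, each time once. These contractions
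are the leading terms of $u_+$, $N_+$, $\na u_+$ and $\na N_+$.

The cubic monomials have the form $\Psi_0\Psi_0\Psi_0$ or $\Psi_0\Psi_0\Psi_1$. With
mixed signs they contain neither type. With all signs $+$ they give only $D_+$ and
$\na D_+$, because $S^2(4,0)=(8,0)+(4,0)+(0,0)$. The case of the sign $-$ is the
same, and invariance under $O(4)$ selects the sums of the two halves.
\end{pf}

Let $\av$ denote the mean over unit vectors $v\in T_xM$, and let a prime denote the
derivative along the geodesic flow. For natural functions on the unit tangent
bundle, we write $f\equiv h$ if $f-h=\phi'+s\psi$ with natural $\phi,\psi$. We have
$\av(\phi')=\dv\av(\phi v)$. So by Lemma \ref{inv} and (\ref{sum1}), $f\equiv h$
implies that $\av f-\av h$ is constant in each of the following cases:
\begin{itemize}
\item the weight is $4$;
\item the weight is $6$, and $\bar u$ is constant;
\item the weight is $8$, and $\bar u$ and $\bar D$ are constant.
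\end{itemize}

\subsection{The volume density}
Along the geodesic with initial vector $v$, write the Jacobi operator on $v^\perp$
in a parallel frame as $\frac s{12}+B(t)$. Then $B$ is symmetric and trace-free. Let
$\Theta(r)=\sum\Theta_kr^k$ be the volume density, so that $\theta_k=\av\Theta_k$.

\begin{lemma}\label{density}
We have
\begin{gather*}
\Theta_4\equiv-\frac{\tr B^2}{180},\qquad
\Theta_6\equiv\frac{\tr B'^2}{10080}-\frac{\tr B^3}{2835},\\
\Theta_8\equiv\frac{-\tr B''^2+22\tr(BB'^2)+2(\tr B^2)^2}{907200}.
\end{gather*}
\end{lemma}

\begin{pf}
The $\Theta_k$ are universal polynomials in $s$ and traces of products of
derivatives of $B$. So we may put $s=0$. Then $\Theta(r)=r^{-3}\det A(r)$, where
$A''+BA=0$, $A(0)=0$ and $A'(0)=\Id$. Let $G$ be the Dirichlet Green operator of
$-d^2/dt^2$ on $[0,1]$, with kernel $t_1(1-t_2)$ for $t_1\le t_2$. The classical
expression of $\det A$ as a Fredholm determinant \cite{LS} gives
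$$
\log\Theta(r)=-\sum_{m\ge1}\frac{r^{2m}}m\Tr(GB_r)^m,\qquad B_r(t)=B(rt).
$$
The term $m=1$ vanishes. We evaluate the next three terms by Dirichlet's formula
for integrals of monomials over a simplex.

For $m=2$ put $a=t_1$, $h=t_2-t_1$, $b=1-t_2$. Coefficient by coefficient,
$$
\tr B(rt_1)B(rt_2)\equiv\sum_k(-1)^k\frac{(rh)^{2k}}{(2k)!}\tr(B^{(k)})^2 .
$$
Since $\int a^2b^2h^{2k}=4(2k)!/(2k+6)!$, this term contributes
$$
-\sum_k\frac{4(-1)^k}{(2k+6)!}\,r^{2k+4}\tr(B^{(k)})^2
=-\frac{r^4\tr B^2}{180}+\frac{r^6\tr B'^2}{10080}
-\frac{r^8\tr B''^2}{907200}+\cdots.
$$

For $m=3$, the six orderings of $t_1,t_2,t_3$ contribute equally. Put $a=t_1$,
$h=t_2-t_1$, $l=t_3-t_2$, $b=1-t_3$. The product of the three kernels is
$\mu=a^2b^2(a+h)(b+l)$. From $\tr(B^2B')\equiv0$ and
$\tr(B^2B'')\equiv-2\tr(BB'^2)$ we get
$$
\tr B(rt_1)B(rt_2)B(rt_3)\equiv\tr B^3-r^2(h^2+hl+l^2)\tr(BB'^2)+O(r^3).
$$
The integrals are
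$$
\int\mu=\frac{64}{9!},\qquad \int\mu h^2=\int\mu l^2=\frac{192}{11!},\qquad
\int\mu hl=\frac{100}{11!}.
$$
So this term contributes $-r^6\tr B^3/2835+11r^8\tr(BB'^2)/453600$.

For $m=4$ we use $\Tr G^4=\zeta(8)/\pi^8=1/9450$. The contribution is
$-r^8\tr B^4/37800$, and $\tr B^4=\frac12(\tr B^2)^2$.

Finally, $\log\Theta$ starts exactly with $-r^4\tr B^2/180$. Up to order $r^8$,
exponentiation therefore adds only $r^8(\tr B^2)^2/64800$. It remains to note that
$1/64800-1/75600=2/907200$.
\end{pf}

\subsection{Proof of Theorem \ref{equiv}}
The maps $\xi\mapsto\sqrt2\,(v\wedge\xi)^\pm$ are isometries of $v^\perp$ onto
$\La^\pm$. We identify $v^\perp$ with $\La^+$ by the first one, and let
$O_v:\La^+\to\La^-$ be the resulting isometry. Then
$$
B^{(k)}=\tfrac12\big(\na^k_{v,\dots,v}W^++O_v^{-1}(\na^k_{v,\dots,v}W^-)O_v\big).
$$
In suitable bases $O_v$ is conjugation by the unit quaternion $v$, so it is
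distributed according to the Haar measure of $SO(3)$.

The mean of a term containing both halves is an $SO(4)$-invariant multilinear form.
By the types listed above, there are no such forms in $\av\tr B^2$, $\av\tr B^3$,
$\av\tr B'^2$, $\av\tr(BB'^2)$ or $\av\tr B''^2$. Schur orthogonality in the
five-dimensional representation of $SO(3)$ gives
$\av\big(\tr W^+O_v^{-1}W^-O_v\big)^2=u_+u_-/5$. Hence
\begin{gather*}
\av\tr B^2=\frac{\bar u}4,\qquad \av\tr B^3=\frac{3\bar D}8,\qquad
\av\tr B'^2=\frac{\bar N}{16},\qquad \av\tr(BB'^2)=\frac{\bar F}{32},\\
\av(\tr B^2)^2=\frac{\bar u^2}{16}+\frac{u_+u_-}{20},\qquad
\av\tr B''^2=\frac1{96}\sum_\pm\big(2H_\pm-2Q_\pm+|\Delta W^\pm|^2\big).
\end{gather*}
Here $Q$ is the squared norm of the skew part $\frac12[R^\La,W]$ of $\na^2W$, and we
used $\av|S(v,v)|^2=(2|S|^2+|\tr S|^2)/24$ for symmetric $S$. By (\ref{curv}) and
(\ref{alg}),
\begin{equation}\label{Q}
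Q=2\sum\ka_j^2d_j^2=u^2-3sD+\tfrac1{24}s^2u .
\end{equation}

We now apply Lemma \ref{density} in three steps. First,
$$
\theta_4=-\frac{\bar u}{720}+\const,\qquad |R|^2=4\bar u+\const .
$$
Next, let $\bar u$ be constant. By (\ref{sum1}),
$$
\theta_6=\frac{\bar N}{161280}-\frac{\bar D}{7560}+\const
=-\frac{\bar D}{48384}+\const,\qquad |\na R|^2=72\bar D+\const .
$$
Finally, let $\bar u$ and $\bar D$ be constant. Up to constants, (\ref{sum2}),
(\ref{Q}) and (\ref{lapW}) give $\bar F=U/2$, $\bar H=10U$, $\bar Q=U$ and
$\sum_\pm|\Delta W^\pm|^2=6U$. Also $u_+u_-=(\bar u^2-U)/2$. Therefore
$$
907200\,\theta_8=\Big(-\frac14+\frac{22}{64}-\frac1{20}\Big)U+\const
=\frac7{160}U+\const,
$$
and $|\na^2R|^2=4\bar H=40U+\const$.

Thus each of (1) and (2) is equivalent to the constancy of $\bar u$, $\bar D$ and
$U$. Since $\bar u$ and $U$ determine the unordered pair $u_+,u_-$ and $M$ is
connected, this is equivalent to (3). \hfill$\square$

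\section{Nonnegative scalar curvature}

\begin{pf}[Proof of Theorem \ref{nonneg}]
We may assume $u>0$ and rescale the metric so that $u=3/2$. Put $c=4D$. Then
$|c|\le1$ by (\ref{alg}), and $N=\frac92c-\frac34s$ by (\ref{B1}). In particular
$\Delta N=18\Delta D$, so (\ref{B2}) and (\ref{B3}) give
\begin{equation}\label{H}
H=38F-\tfrac{13}{12}sN+\tfrac{27}2sD-9u^2 .
\end{equation}

Suppose that $N>0$ at some point. There we have $c>0$ and $s=6ct$ with $0\le t<1$,
so that $N=\frac92c(1-t)$. By (\ref{pq}),
$$
F=-3\ip pq-3c|q|^2\le\frac{3|p|^2}{4c}\le\frac N{8c}=\frac9{16}(1-t).
$$
Substituting into (\ref{H}), we obtain
\begin{align*}
H&\le\tfrac{171}8(1-t)-\tfrac{117}4c^2t(1-t)+\tfrac{81}4(c^2t-1)\\
&=\tfrac98(1-t)-\tfrac{117}4c^2t(1-t)-\tfrac{81}4t(1-c^2)
\ \le\ (1-t)\big(\tfrac98-\tfrac{81}4t\big).
\end{align*}
On the other hand, (\ref{lapW}) gives
$$
H\ge\tfrac14|\Delta W|^2=\tfrac{27}8\big(1-c^2t(2-t)\big)\ge\tfrac{27}8(1-t)^2 .
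$$
Hence $27(1-t)\le9-162t$, which is impossible for $t\ge0$. So $N=0$ everywhere.
\end{pf}

\section{The compact case}

Throughout this section $M$ is compact, and $u_+$, $u_-$ and $\bar D$ are constant.
By (\ref{sum2}),
\begin{equation}\label{Fbar}
\bar F=\tfrac12U-\tfrac34s\bar D\quad\text{is constant.}
\end{equation}
We study the function $y=D_+=\bar D-D_-$.

\subsection{Constant eigenvalues}

\begin{lemma}\label{constant}
If $y$ is constant, then $M$ is locally symmetric.
\end{lemma}

\begin{pf}
Let $W$ be either half, and assume $u>0$. Its eigenvalues are constant, so the
blocks of $\na W$ on the eigenspaces vanish. Thus $w_{jj}=0$, that is, $q=0$ and
$b_1=b_2=b_3$. If $\si_2=\si_3$, then also $w_{23}=0$. So $b_1=0$ and $\na W=0$.

If the eigenvalues are distinct, then $X$ is defined on all of $M$ and
$\dv X=-s/2$. Hence $s=0$. But $F=0$ by (\ref{pq}), so (\ref{B2}) gives $u=0$, a
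contradiction.
\end{pf}

From now on we assume that $y$ is not constant, and we derive a contradiction. Both
$u_+$ and $u_-$ are then positive. Let $\Si_0$ and $\Si_1$ be the sets where $y$
attains its minimum $y_0$ and its maximum $y_1$. By (\ref{alg}),
\begin{equation}\label{disc}
\Pi_+^2=\tfrac12u_+^3-27y^2,\qquad \Pi_-^2=\tfrac12u_-^3-27(\bar D-y)^2 .
\end{equation}
Both expressions are nonnegative on $M$ and strictly concave in $y$. So they can
vanish only on $\Si_0\cup\Si_1$.

\begin{lemma}\label{nonzero}
The constant $\bar F$ is not zero.
\end{lemma}

\begin{pf}
By Lemma \ref{X}, the field $Z=X_+-X_-$ is smooth where $y_0<y<y_1$, and
$$
\ip Z{\na y}=-\tfrac34\bar F,\qquad \dv Z=h(y)|\na y|^2,\qquad
h=\Pi_-^{-2}-\Pi_+^{-2}.
$$
Suppose that $\bar F=0$. For $0\le\psi\in C_c^\infty(y_0,y_1)$ we get
$$
0=\int_M\dv\big(\psi(y)h(y)Z\big)=\int_M\psi(y)h(y)^2|\na y|^2 .
$$
So $h$ vanishes at all regular values of $y$. By Sard's theorem the two polynomials
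in (\ref{disc}) coincide, which forces $\bar D=0$. Then (\ref{Fbar}) gives
$\bar F=U/2>0$, a contradiction.
\end{pf}

\subsection{The main lemma}
Let $W$ be either half. Suppose that $\si_2=\si_3$ at a point $x$. Near $x$ the
eigenvalue $\si_1$ is simple. Let $\ell$ be its eigenline bundle and let
$K=\ell^\perp$. Let $\Phi$ be the trace-free part of $W|_K$. It is a section of the
plane bundle $S^2_0K$, and $\Pi^2$ is a smooth positive multiple of $|\Phi|^2$.

\begin{lemma}\label{wall}
If $F(x)\ne0$, then $\Phi$ is transverse to the zero section at $x$, and the form
$\om_1$ is nondegenerate on the tangent plane of the zero set of $\Phi$.
\end{lemma}

\begin{pf}
At $x$ the two components of $\Phi$ have the gradients
$$
\xi_1=\tfrac12(w_{22}-w_{33})=-\tfrac32\si_1q,\qquad \xi_2=w_{23}=J_1b_1 .
$$
Here $u=\frac32\si_1^2$ and $D=\frac14\si_1^3$, so (\ref{pq}) becomes
$F=-3\si_1^2\ip{b_1}q$. Hence
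$$
\om_1(\xi_1,\xi_2)=-\tfrac32\si_1\ip q{b_1}=\frac F{2\si_1}\neq0 .
$$
So $\xi_1,\xi_2$ span a plane on which $\om_1$ is nondegenerate. Since
$*\om_1=\pm\om_1$, the same holds for the orthogonal plane.
\end{pf}

\begin{corollary}\label{morse}
The function $y$ is a Morse--Bott function with critical set $\Si_0\cup\Si_1$. Each
$\Si_i$ is a connected closed surface with $\chi(\Si_i)>0$.
\end{corollary}

\begin{pf}
Let $x$ be a critical point. By Lemma \ref{nonzero}, $F_\ep(x)\ne0$ for some sign
$\ep$. By (\ref{pq}) we have $q_\ep\neq0$ and $\Pi_\ep q_\ep=0$, so $\Pi_\ep(x)=0$.
Hence $x$ lies in some $\Si_i$. By (\ref{disc}), $|y-y_i|$ is a smooth positive
multiple of $|\Phi_\ep|^2$ near $x$. Lemma \ref{wall} now shows that $\Si_i$ is a
surface along which the normal Hessian of $y$ is definite.

It follows that $M$ is the union of two disc bundles, over $\Si_0$ and $\Si_1$,
glued along a regular level $Y$. The complement of one $\Si_i$ is connected and
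retracts onto the other. So both surfaces are connected, and
$\chi(M)=\chi(\Si_0)+\chi(\Si_1)$. The Gauss--Bonnet formula gives
\begin{equation}\label{GB}
\chi(M)=\frac1{8\pi^2}\int_M\Big(\bar u+\frac{s^2}{24}\Big)>0 .
\end{equation}
Thus one of the surfaces has finite fundamental group. As $Y$ is a circle bundle
over it, $\pi_1(Y)$ is virtually cyclic. The fundamental group of the other surface
is a quotient of $\pi_1(Y)$, so that surface is also $S^2$ or $\mathbb{RP}^2$.
\end{pf}

\subsection{Characteristic numbers}
By (\ref{disc}), the functions $\Pi_\pm^2$ are constant on each $\Si_i$. We say that
$\Si_i$ is \emph{$\ep$-degenerate} if $\Pi_\ep$ vanishes on it. Each $\Si_i$ is
degenerate for at least one sign. If $\Si_i$ is $\ep$-degenerate, then $\Phi_\ep$ is
transverse along all of $\Si_i$, because $|\Phi_\ep|^2$ is a positive multiple of
$|y-y_i|$, whose Hessian has rank two. So the derivative of $\Phi_\ep$ identifies the
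normal bundle of $\Si_i$ with $S_0^2K$.

Let $e_i$ be the normal Euler number of $\Si_i$. It is defined by the orientation of
$M$, also when $\Si_i$ is not orientable, and it changes sign with that orientation.
Let $\tau(M)$ be the signature.

\begin{lemma}\label{pont}
For each sign $\ep$,
$$
4\big(2\chi(M)+3\ep\tau(M)\big)=\sum_{\Si_i\ \ep\text{-degenerate}}\ep\,e_i .
$$
\end{lemma}

\begin{pf}
It suffices to treat $\ep=+$. We compute $p_1(\La^+)[M]=2\chi(M)+3\tau(M)$ by
Chern--Weil theory. Outside the $+$-degenerate surfaces, $\La^+$ is the sum of three
eigenline bundles, and this defines a flat metric connection.

On a tubular neighbourhood $T$ of a $+$-degenerate $\Si_i$ we have
$\La^+=\ell\oplus K$. Metric connections on $K$ correspond bijectively to those on
$S^2_0K$. Choose one for which $\Phi/|\Phi|$ is parallel outside a compact
neighbourhood of $\Si_i$ in $T$. There it preserves the eigenlines, so it joins the
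flat connection.

Assume first that $K$ is oriented, and let $\eta$ be the Euler form of $S_0^2K$. It
has compact support in $T$ and is Poincar\'e dual to the zero set $\Si_i$ of $\Phi$.
The Euler form of $K$ is $\eta/2$, so the Pontryagin form on $T$ is
$\eta\wedge\eta/4$. Its integral is $e_i/4$. If $K$ is not orientable, the same
result follows on the double cover of $T$ which orients $K$, where both numbers are
doubled.
\end{pf}

\begin{lemma}\label{adj}
If $\Si_i$ is degenerate only for the sign $\ep$, then $\ep\,e_i\le0$.
\end{lemma}

\begin{pf}
Again let $\ep=+$. On $\Si_i$ we have $\na D_-=0$ and $\Pi_-\ne0$. So $q_-=0$ and
$F_-=0$ by (\ref{pq}). Therefore $F_+=\bar F\neq0$ at every point of $\Si_i$.

Passing to a double cover of a tubular neighbourhood if necessary, we may assume
that $\ell$ is spanned by an almost complex structure $J_1$. Write $\Si$, $\chi$ and
$e$ for the surface, its Euler characteristic and its normal Euler number in this
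cover. By Lemma \ref{wall}, $T\Si$ is a symplectic subbundle of $(TM,\om_1)$. With
$\Si$ oriented by $\om_1$, this gives $c_1(J_1)[\Si]=\chi+e$.

As a real bundle, $K$ is the canonical bundle of $J_1$, and the normal bundle of
$\Si$ is $S^2_0K$. Hence
$$
|e|=2\,|\chi+e| .
$$
Since $\chi>0$ by Corollary \ref{morse}, this is impossible for $e>0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{compact}]
Suppose that $y$ is not constant. Add the two identities of Lemma \ref{pont}. The
left hand side becomes $16\chi(M)$. On the right, a surface which is degenerate for
both signs contributes $e_i-e_i=0$. Any other $\Si_i$ contributes a nonpositive
number, by Lemma \ref{adj}. So $\chi(M)\le0$, which contradicts (\ref{GB}). Hence $y$
is constant, and Lemma \ref{constant} applies.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
We may assume that $M$ is oriented. By Theorem \ref{equiv}, the functions $|W^+|$,
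$|W^-|$ and $\bar D$ are constant. If $s\ge0$, Theorem \ref{nonneg} for both
orientations gives $\na R=0$. If $M$ is compact, we use Theorem \ref{compact}.
\end{pf}

\section{Examples}\label{last}

\subsection{The symmetric models}
Up to scale, a locally symmetric Einstein four-manifold is locally isometric to one
of the following spaces:
$$
\begin{array}{l|c}
\text{model}&\bar u\\ \hline
\mathbb R^4,\ S^4,\ H^4&0\\
\mathbb{CP}^2,\ \mathbb CH^2&s^2/24\\
S^2\times S^2,\ H^2\times H^2&s^2/12
\end{array}
$$
Each nonzero half of the Weyl curvature has the eigenvalues $s/6$, $-s/12$, $-s/12$.
The models are distinguished by $s$ and $\bar u$, and these two numbers are
determined by $\theta_2=-s/24$ and $\theta_4$. So Theorem \ref{main} has the
following consequence.

\begin{corollary}
Let $M$ be an Einstein four-manifold which is compact or has $s\geq0$. If its small
balls have the same volumes as those of one of the models, then $M$ is locally
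isometric to that model.
\end{corollary}

\subsection{K\"ahler--Einstein surfaces}
On a K\"ahler--Einstein surface $W^+$ is parallel. So the hypothesis of Theorem
\ref{nonneg} alone does not imply local symmetry. Applied to the opposite
orientation, that theorem shows that a K\"ahler--Einstein surface with $s\ge0$ and
constant $|R|$ is locally symmetric, whether or not it is complete.

\subsection{The remaining case}
Let $M$ be a noncompact ball-homogeneous Einstein four-manifold with $s<0$. Theorem
\ref{equiv} still applies. Suppose that one half of the Weyl curvature has a repeated
eigenvalue on an open set. Then $y$ is locally constant there by (\ref{disc}), hence
constant on $M$, since Einstein metrics are real analytic. So $M$ is curvature
homogeneous, and it is locally symmetric by a theorem of Derdzi\'nski \cite{D00}.
This recovers the Hermitian and $2$-stein cases of \cite{CTV}.

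A counterexample to the general question would therefore be noncompact, with $s<0$,
with constant $|W^+|$, $|W^-|$ and $\det W^++\det W^-$, and with both halves having
three distinct eigenvalues on a dense open set. We do not know whether such a metric
exists.

\end{document}
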